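# The Brandt monoid is inherently non-finitely related, and finite unions of groups are finitely related

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that no finite algebra whose variety contains the six-element Brandt monoid is finitely related. This solves Mayr's problem of finding an inherently non-finitely related semigroup. We also prove that every finite completely regular semigroup is finitely related. Consequently, a finite regular monoid is finitely related if and only if it is a union of groups.

## 1. Introduction

A finite algebra is *finitely related* if its term operations are exactly the operations preserving some finite set of relations. Monoids are regarded as semigroups throughout.

The following finite semigroups are known to be finitely related:

- groups (Aichinger, Mayr and McKenzie [1]);
- commutative semigroups and nilpotent semigroups (Davey, Jackson, Pitkethly and Szabó [2]);
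- Clifford semigroups, regular bands and semigroups with one idempotent (Mayr [7]);
- all bands (Dolinka [3]);
- 4-nilpotent monoids (Steindl [9]).

Mayr [7] found the first non-finitely related semigroup, the Brandt monoid $B_2^1$. It consists of six partial maps of $\{0,1\}$: the identity, the empty map, and the four maps $i\mapsto j$ with one-point domain. Non-finitely related nilpotent monoids were found by Steindl [9], Glasson [4] and O. Sapir [8].

Finite relatedness does not pass to subsemigroups or quotients [9], so these examples do not decide the question for larger semigroups. A finite algebra is *inherently non-finitely related* if it belongs to no variety generated by a finitely related finite algebra. Mayr [7] proposed finding such a semigroup. Glasson [4, §3] proved that no nilpotent monoid is an example, and recorded that the existence question was open even for arbitrary algebras. We settle it.

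**Theorem 1.** *The monoid $B_2^1$ is inherently non-finitely related. That is, if $G$ is a finite algebra with one binary operation, not necessarily associative, and $B_2^1$ lies in the variety generated by $G$, then $G$ is not finitely related.*

Our second theorem contains the results on groups, Clifford semigroups and bands. A semigroup is *completely regular* if it is a union of groups.

**Theorem 2.** *Every finite completely regular semigroup is finitely related.*

**Corollary 3.** *For a finite regular monoid $M$, the following are equivalent:*

1. *$M$ is completely regular;*
2. *$M$ is finitely related;*
3. *the variety generated by $M$ does not contain $B_2^1$.*

For example, the full transformation monoid on $n\ge3$ points is not finitely related. For $n\ge2$, neither is the symmetric inverse monoid on $n$ points or the multiplicative monoid of $n\times n$ matrices over a finite field.

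**Method.** Dolinka [3] reconstructs a word from its minors by recovering the order of first occurrences, passing to prefixes, alternating between left and right, and gluing the left and right information. In Section 2 we carry this out using Green's relations in place of normal forms for bands. The subgroups are handled by adapting the well-quasi-order argument of [1].

Section 3 uses the same gluing as an obstruction. We construct an operation that takes its $\mathcal R$-class from one word and its $\mathcal L$-class from another. A term realizes this gluing at any $k$ points, but no term realizes it everywhere.

**Standard facts.** We use Green's relations as in [6]. Finite semigroups are *stable*: $ab\,\mathcal J\,a$ implies $ab\,\mathcal R\,a$, and dually. We write $\omega$ for a positive integer such that all $\omega$-th powers in the semigroup at hand are idempotent, and we put $[n]=\{1,\dots,n\}$.

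The subsequence order on words over a finite alphabet is a well-quasi-order (Higman [5]), and so is the coordinatewise order on $\mathbb N^d$ (Dickson's lemma). In a well-quasi-order, every increasing chain of upward closed sets stabilizes.

## 2. Completely regular semigroups

Let $S$ be finite and completely regular. Then every $\mathcal H$-class is a group, $\mathcal J$ is a congruence, and $S/\mathcal J$ is a semilattice [6, Chapter 4]. In particular, the $\mathcal J$-class of a product depends only on the set of its factors.

For $f:S^n\to S$ and a surjection $\alpha:[n]\to[m]$, the *minor* $f^\alpha:S^m\to S$ is given by $f^\alpha(b)=f(b\circ\alpha)$. A word in $x_1,\dots,x_m$ is *full* if it contains all these variables. We use the same symbol for a word and the operation it induces.

Call $f$ *$k$-good* if all its minors of arity at most $k$ are induced by full words. Full words are $k$-good, and so are minors and pointwise products of $k$-good operations. Every $a\in S^n$ has the form $b\circ\alpha$ with $m\le|S|$. Hence, if $f$ is $k$-good and $k\ge|S|$, then
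$$f(a)\ \mathcal J\ a_1\cdots a_n.\tag{1}$$

Green's relations between operations are understood pointwise. Consider three properties of $S$.

- **(P)** For some $k$, every $k$-good operation is induced by a full word.
- **(PR)** For some $k$, every $k$-good operation is $\mathcal R$-related to a full word.
- **(PL)** For some $k$, every $k$-good operation is $\mathcal L$-related to a full word.

**Lemma 4.** *If $S$ has (P), then $S$ is finitely related.*

*Proof.* Let $k$ witness (P) and put $K=k|S|+1$. The $K$-ary word operations form a subsemigroup of $S^{S^K}$, which we regard as a relation. Let $f:S^n\to S$ preserve it. Applying $f$ to projections shows that all its minors of arity at most $K$ are induced by words. We show that $f$ is induced by a word.

If $S$ has one $\mathcal J$-class, every word $w$ induces the same operation as the full word $w(wx_1\cdots x_mw)^\omega$. So $f$ is $k$-good, and we are done.

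Otherwise $S/\mathcal J$ is a nontrivial semilattice, so words inducing the same operation contain the same variables. The case $n=1$ is immediate. By identifying inessential variables with other variables, we may assume that $f$ depends on all its variables.

Let $\alpha:[n]\to[m]$ be onto, with $m\le k$, and let $i\in[n]$. Choose $a,a'$ differing only at $i$ with $f(a)\ne f(a')$. Let $\beta$ be a surjection whose fibres are $\{i\}$ and the classes obtained by sorting the indices $l\neq i$ according to $(\alpha(l),a_l)$. Then $f^\beta$ has arity at most $K$ and depends on $x_{\beta(i)}$. Its minor $f^\alpha$ is therefore induced by a word containing $x_{\alpha(i)}$. Since $i$ was arbitrary, every word inducing $f^\alpha$ is full. So $f$ is $k$-good. ∎

### 2.1. Gluing left and right information

**Lemma 5.** *There is $k$ such that every $k$-good operation $f$ satisfying $u\,\mathcal R\,f\,\mathcal L\,v$ for some full words $u,v$ is induced by a full word.*

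*Proof.* Define full words
$$e_1=x_1^\omega,\qquad e_{j+1}=(e_jx_{j+1}e_j)^\omega.$$
If $a_{j+1}\in\{a_1,\dots,a_j\}$, then $e_j(a)a_{j+1}e_j(a)\,\mathcal H\,e_j(a)$, so $e_{j+1}(a)=e_j(a)$.

Call a surjection $\alpha:[n]\to[m]$ *ordered* if $\min\alpha^{-1}(1)<\dots<\min\alpha^{-1}(m)$. The preceding observation gives $e_n^\alpha=e_m$ for ordered $\alpha$. Fix a linear order on $S$ and order each $S^n$ lexicographically. For ordered $\alpha$, the map $b\mapsto b\circ\alpha$ is strictly increasing.

Write $b\sqsubseteq a$ if $a=b\circ\alpha$ for some ordered $\alpha$. As in [1], this is a well-quasi-order on $\bigcup_nS^n$. To see this, mark the first occurrence of each entry in each tuple. By Higman's lemma, any infinite sequence contains a tuple $b$ and a later tuple $a$, with the same set of entries, such that $b$ embeds as a marked subsequence of $a$, say by $h$. Put $\alpha(h(i))=i$, and send every other position $l$ to the first position of $a_l$ in $b$. Then $a=b\circ\alpha$ and $\min\alpha^{-1}(i)=h(i)$, so $b\sqsubseteq a$.

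Let $W_n^k$ be the set of $k$-good $n$-ary operations $g$ with $g\,\mathcal H\,e_n$. It is a finite group under pointwise multiplication. For $a\in S^n$, put
$$C_k(a)=\{g(a):g\in W_n^k,\ g(a')=e_n(a')\text{ for all }a'<a\}.$$
Taking successive kernels of the evaluation homomorphisms gives
$$|W_n^k|=\prod_{a\in S^n}|C_k(a)|.\tag{2}$$

Clearly $C_{k+1}(a)\subseteq C_k(a)$. Passing from $g$ to $g^\alpha$ shows that $C_k(b\circ\alpha)\subseteq C_k(b)$ for ordered $\alpha$. Thus, for each $s\in S$, the sets $\{a:s\notin C_k(a)\}$ are upward closed and increase with $k$. These finitely many chains stabilize, so there is $k\ge|S|$ with $C_l(a)=C_k(a)$ for all $l\ge k$ and all $a$. By (2), $W_n^k=W_n^{\max(k,n)}$. Hence every member of $W_n^k$ is induced by a word.

Now let $f,u,v$ be as in the statement, of arity $n$. By (1), $g=e_nfe_n$ belongs to $W_n^k$, so it is induced by a word. At each point, $(ue_n)^\omega$ is an idempotent $\mathcal R$-related to $f$, and $(e_nv)^\omega$ is an idempotent $\mathcal L$-related to $f$. Therefore
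$$f=(ue_n)^\omega f(e_nv)^\omega=(ue_n)^\omega g(e_nv)^\omega,$$
and the right side is induced by a full word. ∎

### 2.2. First occurrences and prefixes

Let $L=\{e,p,q\}$ be the left zero semigroup $\{p,q\}$ with an identity $e$ adjoined.

**Lemma 6.** *If $L$ does not embed in $S$, then $S$ has (PR).*

*Proof.* Let $f:S^n\to S$ be $\max(4,|S|)$-good. If no two distinct idempotents are $\mathcal L$-related, then $\mathcal J=\mathcal R$, and (1) suffices.

Otherwise $S$ contains a two-element left zero semigroup $\{p,q\}$. Let $\mathcal U$ consist of the sets $X\subseteq[n]$ such that $f$ takes the value $p$ on the tuple equal to $p$ on $X$ and $q$ elsewhere. If $f^\alpha$ is induced by a word starting with $x_j$, a union of fibres of $\alpha$ lies in $\mathcal U$ exactly when it contains $\alpha^{-1}(j)$. The minors of arity at most four thus show that $\mathcal U$ is an ultrafilter. It is principal, say at $i$, and every word inducing a minor $f^\alpha$ starts with $x_{\alpha(i)}$.

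Fix $a\in S^n$ and put $e=a_i^\omega$, $b=f(a)$ and $c=a_ia_1\cdots a_n$. Then $b,c$ are $\mathcal J$-related elements of $eS$. The idempotents $p'=(be)^\omega$ and $q'=(cbe)^\omega$ lie in $eSe$, and stability gives
$$b\ \mathcal R\ p'\ \mathcal L\ q'\ \mathcal R\ c.$$
If $p'\ne q'$, then $\{e,p',q'\}\cong L$. So $p'=q'$, and $f\,\mathcal R\,x_ix_1\cdots x_n$. ∎

The next lemma is a version of Dolinka's associated permutation.

**Lemma 7.** *Suppose $L\le S$ and $f:S^n\to S$ is $4$-good. The variables of $f$ can be numbered so that, in every full word inducing a minor $f^\alpha$, the variables first occur in the order of the minima of their fibres.*

*Proof.* For disjoint nonempty $X,Y\subseteq[n]$, write $X\prec Y$ if $f$ takes the value $p$ on the tuple equal to $p$ on $X$, $q$ on $Y$, and $e$ elsewhere. Suppose $X,Y$ are unions of fibres of $\alpha$ and a full word $w$ induces $f^\alpha$. Then $X\prec Y$ says that some variable indexed by $\alpha(X)$ occurs in $w$ before all variables indexed by $\alpha(Y)$.

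The minors of arity at most four therefore show that:

- exactly one of $X\prec Y$ and $Y\prec X$ holds;
- $\prec$ is transitive on singletons;
- for pairwise disjoint nonempty $X,Y,Y'$, we have $X\prec Y\cup Y'$ if and only if $X\prec Y$ and $X\prec Y'$.

Number the variables so that $\{1\}\prec\dots\prec\{n\}$. If $i=\min X<\min Y$, then $\{i\}\prec Y$. Hence $Y\not\prec\{i\}$, so $Y\not\prec X$, and so $X\prec Y$. Apply this to pairs of fibres. ∎

We use two standard congruences. Put $a\,\theta_R\,b$ if $at\,\mathcal R\,bt$ for all $t\in S$. This is a congruence because $\mathcal R$ is a left congruence. Taking $t=a^\omega$ and $t=b^\omega$ shows that $\theta_R\subseteq\mathcal R$. Define $\theta_L\subseteq\mathcal L$ dually.

**Lemma 8.** *If $L\le S$, $\theta_R$ is equality, and $S$ has (PL), then $S$ has (P).*

*Proof.* Choose $k\ge\max(4,|S|)$ large enough for Lemma 5 and (PL). Let $f:S^n\to S$ be $(k+1)$-good, with variables numbered as in Lemma 7. For $1\le i<n$, we construct a $k$-good *prefix operation* $f_i:S^i\to S$ satisfying
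$$f_i(a)t\ \mathcal R\ f(a,t,\dots,t)\qquad(a\in S^i,\ t\in S).\tag{3}$$
Since $\theta_R$ is equality, at most one value $f_i(a)$ satisfies (3) for all $t$.

Let $\alpha:[i]\to[m]$ be onto, with $m\le k$. Extend it to $[n]$ by sending all remaining indices to $m+1$. By Lemma 7, the resulting minor of $f$ is induced by a word $w_\alpha x_{m+1}w'_\alpha$, where $w_\alpha$ is a full word in $x_1,\dots,x_m$ and $w'_\alpha$ may be empty. By stability,
$$w_\alpha(b)t\ \mathcal R\ f(b\circ\alpha,t,\dots,t).$$
Every $a\in S^i$ has the form $b\circ\alpha$ for such an $\alpha$, so $f_i$ exists. Uniqueness gives $f_i^\alpha=w_\alpha$, so $f_i$ is $k$-good.

Put $f_n=f$. Then
$$f_{i+1}(a,t)\ \mathcal R\ f_i(a)t\qquad(1\le i<n).\tag{4}$$
For $i=n-1$ this is (3). For smaller $i$, (1), stability and (3) give
$$f_{i+1}(a,t)\ \mathcal R\ f_{i+1}(a,t)t\ \mathcal R\ f(a,t,\dots,t)\ \mathcal R\ f_i(a)t.$$

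The unary operation $f_1$ is induced by a full word. If $f_i$ is, then $f_{i+1}$ is $\mathcal R$-related to a full word by (4), and $\mathcal L$-related to one by (PL). By Lemma 5, it is induced by a full word. Induction gives the result for $f_n=f$. ∎

### 2.3. Proof of Theorem 2

By Lemma 4, it suffices to prove (P). We use induction on $|S|$. If all $\mathcal J$-classes are singletons, (P) follows from (1).

Otherwise, let $J$ be minimal among the $\mathcal J$-classes with more than one element. By left–right symmetry, assume that $J$ contains distinct $\mathcal L$-related elements $a,b$. For $t\in S$, the elements $ta,tb$ are $\mathcal J$-related. If they lie in $J$, then $ta\,\mathcal L\,a\,\mathcal L\,b\,\mathcal L\,tb$. If not, they are equal by minimality. So $a\,\theta_L\,b$, and $\theta_L$ is not equality.

For $k\ge|S|^2$, a $k$-good operation agrees with a word at any two given tuples. It therefore preserves $\theta_L$ and induces a $k$-good operation on $S/\theta_L$. This quotient has (P) by induction. Since $\theta_L\subseteq\mathcal L$, it follows that $S$ has (PL).

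If $\theta_R$ is not equality, the dual argument gives (PR). If $L$ does not embed in $S$, Lemma 6 gives (PR). In both cases Lemma 5 gives (P). The remaining case is Lemma 8. ∎

## 3. The Brandt monoid

Theorem 1 follows from a statement about words.

**Proposition 9.** *For every finite semigroup $T$, there are a finite alphabet $A$ and words $u,g,v\in A^+$ with the following properties.*

*(i) For every homomorphism $\varphi:A^+\to T$, some $t\in\varphi(A^+)$ satisfies*
$$\varphi(v)t=t=t\varphi(u),\qquad\varphi(g)t=\varphi(u),\qquad t\varphi(g)=\varphi(v).\tag{5}$$

*(ii) $B_2^1$ satisfies no identity $u\approx w$ in which $w\in A^+$ contains $g$ as a factor.*

The element $t$ is $\mathcal R$-related to $\varphi(v)$ and $\mathcal L$-related to $\varphi(u)$. In any semigroup, (5) has at most one solution, since two solutions $t,t'$ satisfy
$$t=t\varphi(u)=t\varphi(g)t'=\varphi(v)t'=t'.$$

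### 3.1. Proof of Theorem 1 from Proposition 9

Suppose that the term operations of $G$ are determined by relations of arity at most $k$. Let $E$ be the semigroup of all maps $G\to G$, acting on the right. Apply Proposition 9 to $T=E^k$.

For $a\in G^A$, let $\varphi_a:A^+\to E$ send each letter $y$ to right multiplication by $a_y$. For a new variable $x$ and a word $w=y_1\cdots y_r$, let $x*w$ be the term $(\cdots((xy_1)y_2)\cdots)y_r$. Its value at $(b,a)\in G\times G^A$ is $b\varphi_a(w)$.

Applying (i) to $(\varphi_a,\dots,\varphi_a)$ shows that (5) has a solution $t_a\in E$ for $\varphi_a$. It is unique. Define
$$f:G\times G^A\to G,\qquad f(b,a)=bt_a.$$

Given $k$ points $(b^j,a^j)$, apply (i) to $(\varphi_{a^1},\dots,\varphi_{a^k})$. By uniqueness, we obtain a single word $w$ with $\varphi_{a^j}(w)=t_{a^j}$ for all $j$. So $f$ agrees with $x*w$ at these points. It follows that $f$ preserves every subalgebra of $G^j$ for $j\le k$. By assumption, $f$ is induced by a term $z(x,A)$.

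Since $\varphi_a(g)t_a=\varphi_a(u)$, the identity
$$z(x*g,A)\approx x*u$$
holds in $G$, and hence in $B_2^1$. Assigning zero to $x$ and the identity element to all other variables shows that $x$ occurs in $z$. Now substitute the identity element for $x$ and remove all brackets. This gives an identity $w\approx u$ of $B_2^1$ with $g$ a factor of $w$, contrary to (ii). ∎

To prove Proposition 9, we build a machine whose behaviour respects all identities of $B_2^1$. Each complete session of the machine adds a perfect square to a counter, so the counter never decreases between sessions. However, a homomorphism into $T$ cannot tell whether the square is zero.

### 3.2. A uniform pumping lemma

The point of the next lemma is that one subset $J'$ works for all families $(t_j)$ at once.

**Lemma 10.** *Let $U$ be a finite monoid and $\Sigma$ a nonempty finite set of colours. There is an integer $\Delta\ge1$ such that the following holds for all sufficiently large $N$.*

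*Every $\Sigma$-coloured linearly ordered set $J$ of size $N+\Delta$ has a subset $J'$ of size $N$ with this property: for each family $(t_j)_{j\in J}$ in $U$, there are a colour-preserving injection $\iota:J'\to J$ and an ordering of $J'$ such that*
$$\prod_{j\in J'}t_{\iota(j)}=\prod_{j\in J}t_j.$$

*Proof.* Put $q=|U|$ and use the $\ell^1$-norm on $\mathbb R^\Sigma$. Let $\Gamma$ be the set of nonzero vectors in $\mathbb N^\Sigma$ of norm at most $q$. For $C\subseteq\Gamma$, let $\operatorname{cone}(C)$ be the set of nonnegative real combinations of $C$. It is closed.

Call a nonempty family $\mathcal F$ of subsets of $\Gamma$ *compatible* if their cones have a common nonzero vector. The cones are rational, so in that case there is a nonzero vector $y_{\mathcal F}$ that is a nonnegative integer combination of each $C\in\mathcal F$. There are finitely many families. After taking multiples, we may assume that all $y_{\mathcal F}$ have the same norm $\Delta$.

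By compactness, there is $\eta>0$ such that
$$\max_{C\in\mathcal F}\operatorname{dist}(x,\operatorname{cone}(C))\ge\eta\|x\|\tag{6}$$
for every incompatible $\mathcal F$ and every $x\in\mathbb R_{\ge0}^\Sigma$. Let $N>(q^2+q\Delta|\Gamma|)/\eta$. The *colour vector* of a subset of $J$ counts its elements of each colour. Let $x$ be the colour vector of $J$.

We use the cycle decomposition familiar from proofs of Parikh's theorem. A family $t=(t_j)$ defines a walk in $U$ from $1$ to $\prod t_j$, whose $j$-th step is right multiplication by $t_j$. Cut the walk at the first visit to each vertex, obtaining at most $q$ pieces. From each piece, repeatedly remove nonempty closed subwalks of length at most $q$ until fewer than $q$ steps remain.

The remaining walk has at most $q^2$ steps and still visits every vertex of the original walk. Thus any subcollection of the removed cycles can be reinserted, giving a walk with the original endpoints.

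Let $C(t)\subseteq\Gamma$ consist of the vectors that are the colour vector of at least $\Delta$ removed cycles. Then
$$\operatorname{dist}(x,\operatorname{cone}(C(t)))\le q^2+q\Delta|\Gamma|<\eta\|x\|.$$
By (6), the family $\mathcal F=\{C(t):t\in U^J\}$ is compatible.

For every $t$, the vector $y_{\mathcal F}$ is a sum of at most $\Delta$ members of $C(t)$, with repetition allowed. It is therefore the total colour vector of some subcollection of the removed cycles. Reinsert all the other cycles. The resulting walk has the original product and has colour vector $x-y_{\mathcal F}$, which does not depend on $t$. Take $J'$ to be any subset with this colour vector, and match its elements to the retained steps by colour. ∎

### 3.3. The machine

The machine is a safe Petri net, which we describe directly. A *configuration* assigns values to finitely many bits. Each letter acts on each bit as an element of $B_2^1$: it either ignores the bit, or requires a specified value and replaces it by a specified value. A letter is applicable when all its requirements hold.

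Words thus act as partial maps on configurations, coordinate by coordinate. **The two sides of any identity of $B_2^1$ therefore act identically.**

Let $I=I_+\sqcup I_-$ be a finite set of *tokens*, with both parts nonempty. Put $\sigma_i=\pm1$ for $i\in I_\pm$. Each token has three bits $P_i,Q_i,R_i$. Let $H$ be a finite set of further bits, called *cells*. There is also a control with states
$$\mathsf{load},\quad\mathsf{pick},\quad\mathsf{scan}_\sigma,\quad\mathsf{write}_{\sigma,\tau},\quad\mathsf{reset},\quad\mathsf{unload}\qquad(\sigma,\tau\in\{1,-1\}).$$
It is encoded by one bit per state. A transition requires the indicator vector of its source and replaces it by that of its target.

The alphabet $A$ is given by the table, where $i\in I$ and $h\in H$. Bits not mentioned are ignored.

| Letter | Control transition | Other bits |
|---|---|---|
| $\ell_i$ | $\mathsf{load}\to\mathsf{load}$ | $P_i:0\to1,\ R_i:0\to1$ |
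| $\gamma_1$ | $\mathsf{load}\to\mathsf{pick}$ | |
| $r_i$ | $\mathsf{pick}\to\mathsf{scan}_{\sigma_i}$ | $R_i:1\to0$ |
| $p_i^\sigma$ | $\mathsf{scan}_\sigma\to\mathsf{write}_{\sigma,\sigma\sigma_i}$ | $P_i:1\to0,\ Q_i:0\to1$ |
| $c_h^{\sigma,\tau}$ | $\mathsf{write}_{\sigma,\tau}\to\mathsf{scan}_\sigma$ | $h:0\to1$ if $\tau=1$; $h:1\to0$ if $\tau=-1$ |
| $\gamma_2^\sigma$ | $\mathsf{scan}_\sigma\to\mathsf{reset}$ | every $P_j:0\to0$ |
| $q_i$ | $\mathsf{reset}\to\mathsf{reset}$ | $Q_i:1\to0,\ P_i:0\to1$ |
| $\gamma_3$ | $\mathsf{reset}\to\mathsf{pick}$ | every $Q_j:0\to0$ |
| $\gamma_4$ | $\mathsf{pick}\to\mathsf{unload}$ | every $R_j:0\to0$ |
| $m_i$ | $\mathsf{unload}\to\mathsf{unload}$ | $P_i:1\to0$ |
| $\gamma_5$ | $\mathsf{unload}\to\mathsf{load}$ | every $P_j:0\to0$ |

Each token has six letters of its own, and each cell has four.

For $Z\subseteq H$, let $\langle Z\rangle$ be the configuration with control $\mathsf{load}$, all token bits zero, and exactly the cells in $Z$ equal to one. A *loop at $Z$* is a nonempty word taking $\langle Z\rangle$ to itself.

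A *session on $M\subseteq I$* is a word
$$\Big(\prod_{i\in M}\ell_i\Big)\gamma_1\Big(\prod_{i\in M}r_iY_i\Big)\gamma_4\Big(\prod_{i\in M}m_i\Big)\gamma_5,\tag{7}$$
where
$$Y_i=\Big(\prod_{j\in M}p_j^{\sigma_i}c_{h(i,j)}^{\sigma_i,\sigma_i\sigma_j}\Big)\gamma_2^{\sigma_i}\Big(\prod_{j\in M}q_j\Big)\gamma_3.\tag{8}$$
Each product may be taken in any order, independently of the others, and the cells $h(i,j)$ are arbitrary.

**Lemma 11.**

*(a) A word takes $\langle Z\rangle$ to $\langle Z'\rangle$ if and only if it is a concatenation of sessions whose action on the cells takes $Z$ to $Z'$.*

*(b) A session on $M$ taking $\langle Z\rangle$ to $\langle Z'\rangle$ satisfies $|Z'|-|Z|=\big(\sum_{i\in M}\sigma_i\big)^2$.*

*(c) If $|Z|=|Z'|$, some word, possibly empty, takes $\langle Z\rangle$ to $\langle Z'\rangle$.*

*Proof.* (a) Before $\gamma_1$, the machine loads a set $M$ of distinct tokens. At each subsequent visit to $\mathsf{pick}$ before unloading, the $P$-bits are set exactly on $M$ and all $Q$-bits are zero. Indeed, $\gamma_2^\sigma$ requires every token of $M$ to have been scanned, and $\gamma_3$ requires every token to have been restored. No token can be scanned or restored twice in one round.

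The letter $\gamma_4$ requires each token of $M$ to have been picked, necessarily once. Finally, $\gamma_5$ requires all of them to have been unloaded. This gives exactly (7) and (8). Conversely, every session meets all requirements on the control and the tokens, and restores their initial values.

(b) The change is $\sum_{i,j\in M}\sigma_i\sigma_j$.

(c) Let $h\notin Z$ and $h'\in Z$. A session on one positive and one negative token can perform its four cell operations with signs $+,-,-,+$. Apply these to $h,h',h,h$, respectively. This replaces $h'$ by $h$ in $Z$. Repeat as necessary. ∎

**Lemma 12.** *For every finite semigroup $T$ there is $K$, independent of $I$ and $H$, with this property. For every $\varphi:A^+\to T$ and every loop $w$ at a set $Z$, there is a loop $w'$ at $Z$ with $|w'|\le K$ and $\varphi(w')=\varphi(w)$.*

*Proof.* Consider all instances $(I_+,I_-,H,Z,\varphi,w)$. The *type* of a token consists of its sign and the $\varphi$-values of its six letters. The type of a cell consists of its initial value and the $\varphi$-values of its four letters. There are finitely many types.

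The *profile* of an instance records $\varphi(w)$, the values of the $\gamma$-letters, and the number of tokens or cells of each type that have a letter occurring in $w$. Compare profiles by equality of the first two items and coordinatewise order on the numbers. By Dickson's lemma, there are finitely many minimal profiles. Choose an instance for each, and let $K$ be the greatest length of their loops.

Any instance has a profile above that of a chosen instance. Rename the tokens and cells used in the chosen loop by a type-preserving injection into the given machine. By Lemma 11(a), the resulting word is a loop at $Z$. It has the required value and length. ∎

### 3.4. Proof of Proposition 9

**The parameters.** Take $K$ from Lemma 12, and call a loop *short* if its length is at most $K$. Let
$$U=T^1\times\{0,\dots,K\},$$
where the second factor has addition truncated at $K$. Apply Lemma 10 to $U$ and $\Sigma=T^6$, obtaining $\Delta$ and a sufficiently large $N\ge K$. Use the machine with
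$$|I_+|=N+\Delta,\qquad|I_-|=N,\qquad H=I\times I.$$
Put $Z_0=\{(i,j):\sigma_i\ne\sigma_j\}$ and $Z_1=H\setminus Z_0$. Then $|Z_1|=|Z_0|+\Delta^2$.

**The words.** Order $I$ with the positive tokens first. Let $d$ be the session on $I$ that uses this order in every product and has $h(i,j)=(i,j)$. It changes every cell exactly once and takes $\langle Z_0\rangle$ to $\langle Z_1\rangle$.

Let $u_0$ be the product of all short loops at $Z_0$. There is at least one, by Lemma 12 applied to $\gamma_1\gamma_4\gamma_5$.

Every short loop $z$ at $Z_0$ is also a factor of a loop at $Z_1$. Indeed, $z$ uses at most $K$ cells, while $|H\setminus Z_0|\ge K+\Delta^2$. Adding $\Delta^2$ unused cells to $Z_0$ gives a set of size $|Z_1|$ at which $z$ is a loop. Lemma 11(c) connects this set to $Z_1$ in both directions.

Hence there is a loop $v_0$ at $Z_1$ containing every short loop at $Z_0$ as a factor. Define
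$$u=u_0^\omega,\qquad v=v_0^\omega,\qquad g=udv,$$
with $\omega$ chosen for $T$.

**Proof of (ii).** If $B_2^1$ satisfies $u\approx w$, then $w$ is a loop at $Z_0$. Cutting it after each $\gamma_5$ gives its sessions. Suppose $udv$ is a factor of $w$. Since $u$ ends in $\gamma_5$, one of these sessions is $d$. It increases the number of cells equal to one, and by Lemma 11(b) no session decreases that number. This is impossible in a loop.

**Proof of (i).** Fix $\varphi:A^+\to T$. Choose a short loop $v'$ at $Z_1$ with $\varphi(v')=\varphi(v)$. Let $F$ be the set of cells it uses, so $|F|\le K$. Define $\psi:A^*\to U$ on letters by
$$\psi(y)=\begin{cases}(\varphi(y),1)&\text{if }y\text{ belongs to a cell in }F,\\(\varphi(y),0)&\text{otherwise.}\end{cases}$$
Colour each positive token by the $\varphi$-values of its six letters. Let $I'\subseteq I_+$ be the subset of size $N$ given by Lemma 10.

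Consider a product $\prod_{j\in I_+}y_jX_j$, where $y_j$ is a letter of token $j$, of the same kind for all $j$, and the $X_j$ are arbitrary, possibly empty, words. Apply Lemma 10 to $t_j=\psi(y_jX_j)$. Since $\iota$ preserves colours, $\psi(y_j)=\psi(y_{\iota(j)})$. So, for a suitable order on $I'$, the replacement
$$\prod_{j\in I_+}y_jX_j\quad\longmapsto\quad\prod_{j\in I'}y_jX_{\iota(j)}\tag{9}$$
preserves the $\psi$-value. The injection and order may depend on the product, but $I'$ does not.

In $d$, apply (9) first to the positive parts of both products in every $Y_i$. Then apply it to the positive parts of the three outer products in (7). Call the result $d'$. All indices exchanged have the same sign, so $d'$ is a session on $I'\cup I_-$. Moreover, $\psi(d')=\psi(d)$.

The cell letters of $d'$ are some of those of $d$, without repetition. As they act on distinct cells, $d'$ is applicable to $\langle Z_0\rangle$. Let it lead to $\langle Z'\rangle$. Since $|I'|=|I_-|$, Lemma 11(b) gives $|Z'|=|Z_0|$.

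The second coordinate of $\psi(d')=\psi(d)$ is $|F|$, so $d'$ changes every cell in $F$. Hence $Z'\cap F=Z_1\cap F$, and $v'$ is a loop at $Z'$. By Lemma 11(c), choose a word $p$ taking $\langle Z'\rangle$ to $\langle Z_0\rangle$. Then $ud'v'p$ is a loop at $Z_0$. By Lemma 12, some short loop $z$ at $Z_0$ satisfies
$$\varphi(z)=\varphi(ud'v'p)=\varphi(gp).$$

The word $z$ is a factor of both $u$ and $v$, which are in turn factors of $g$. It follows that $\varphi(u),\varphi(g),\varphi(v)$ are $\mathcal J$-related **in the semigroup $\varphi(A^+)$**. Denote them by $e,b,e'$, respectively. The elements $e,e'$ are idempotent, and $b=ebe'$. By stability, there are $s,s'\in\varphi(A^+)^1$ with $bs=e$ and $s'b=e'$.

Put $t=e'se$. Then $e't=t=te$ and $bt=bse=e$. Also $t=s'bse=s'e$, so $tb=s'b=e'$. Thus $t$ satisfies (5). This proves Proposition 9, and with it Theorem 1. ∎

## 4. Regular monoids

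*Proof of Corollary 3.* Theorem 2 shows that the first condition implies the second, and Theorem 1 shows that the second implies the third. The remaining implication is standard, and we include its proof.

Suppose $a\in M$ lies in no subgroup. By stability, $a^2$ is strictly $\mathcal J$-below $a$. Choose $b$ with $aba=a$ and $bab=b$, and consider the submonoid of $M\times M$ generated by $x=(a,b)$ and $y=(b,a)$. We have $xyx=x$ and $yxy=y$.

Both $x^2$ and $y^2$ have $a^2$ as a coordinate, while both coordinates of $x$ are $\mathcal J$-related to $a$. So the ideal generated by $x^2,y^2$ does not contain $x$. The corresponding Rees quotient is a homomorphic image of the monoid
$$B_2^1=\langle x,y\mid xyx=x,\ yxy=y,\ x^2=y^2=0\rangle$$
in which $x\ne0$. Every congruence on $B_2^1$ other than equality identifies $x$ with $0$. The quotient is therefore $B_2^1$, which thus lies in the variety generated by $M$. ∎
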